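# On the dimension-free cost of nonlinear ensemble filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an unweighted ensemble filter that approximates the optimal filter of a partially observed nonlinear diffusion with a number of model and adjoint evaluations independent of the state dimension. The drift is built from a bounded number of layers of bounded linear maps and coordinatewise $C^{1,1}$ functions, and some fixed-gain observer is assumed to contract. We assume no spatial locality, weak coupling, log-concavity or stability of the signal. At noise level $\varepsilon$, a total of $O(\delta^{-2}\log(2/\delta))$ passes through a time window of length $O(\log(2/\delta))$ gives a Wasserstein error of order $\varepsilon(\delta+e^{-c/\varepsilon^2})$ per coordinate, uniformly in time and in the step size. A second theorem gives the same accuracy with respect to the continuous-time filter, with a step size independent of the dimension. By comparison, discrete-time updates that are affine in the newest observation, including all Ensemble Square Root Filters, can have an error of order $\varepsilon^2$ at every ensemble size.

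## 1. Introduction.

Let a signal in $\mathbb R^d$ and its observation be given by
$$
dX_t=f(X_t)\,dt+\varepsilon\,dW_t,\qquad dY_t=GX_t\,dt+\varepsilon\,dV_t,\quad Y_0=0. \tag{1.1}
$$
Here $\varepsilon\in(0,1]$, and the standard Brownian motions $W,V$ and the square integrable variable $X_0$ are independent. Other positive definite noise covariances reduce to this form by a linear change of variables. We want to approximate the optimal filter
$$
\pi_t=\operatorname{Law}(X_t\mid Y_s,\ s\le t)
$$
when $d$ is much larger than the number of model runs one can afford.

On the grid $t_k=kh$, $h\in(0,1]$, the Euler–Maruyama version of (1.1) is
$$
X_{k+1}=X_k+h\big(f(X_k)+\xi_k\big),\qquad y_k=GX_k+\eta_k. \tag{1.2}
$$
The noises $\omega_k=(\xi_k,\eta_k)$ are independent with law $\mathcal N(0,\varepsilon^2h^{-1}\mathrm{Id})$, and $y_k$ stands for $(Y_{t_{k+1}}-Y_{t_k})/h$. Its filter is $\pi_n^h=\operatorname{Law}(X_n\mid y_0,\dots,y_n)$. For $h=1$ this is the usual discrete-time model with forecast map $x+f(x)$.

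Particle filters are consistent, but may need an ensemble size exponential in $d$ [2]. Large systems are therefore treated with Ensemble Kalman Filters and Ensemble Square Root Filters (ESRF). Lange and Stannat [12] proved that the main ESRF with deterministic model perturbations share one continuous time limit. For the perturbations of [21] it reads
$$
dX^{(i)}_t=f(X^{(i)}_t)\,dt+\tfrac{\varepsilon^2}{2}P_t^{-1}(X^{(i)}_t-\bar x_t)\,dt+\varepsilon^{-2}P_tG^T\big(dY_t-\tfrac12G(X^{(i)}_t+\bar x_t)\,dt\big),
$$
with ensemble mean $\bar x_t$ and covariance $P_t$. This filter tracks a fully observed signal under small measurement noise [21]. It needs more than $d$ members, however, and for nonlinear $f$ it is in general not consistent. The question behind this line of work is whether a small unweighted ensemble can represent $\pi_t$ itself, for all times.

Several parts of this question have been answered. Long-time tracking of nonlinear signals is proved in [18, 22]. Time-uniform approximation of the optimal filter is known for linear Gaussian models [4, 7]. For nonlinear models, [3] bounds the finite-time bias near the linear case, and [11] proves convergence of transport filters to their own mean-field limits. Rebeschini and van Handel [15] obtained dimension-free errors for a block particle filter, using spatial locality and strong mixing. Whiteley [20] proved dimension-free Wasserstein stability without locality, for affine drift and log-concave likelihoods. Other approaches to high dimension use lagged tempering [16], learned scores with Langevin sampling [8], or a mean-field approximation [24]. We know of no earlier result that approximates the optimal filter to every order in the noise, uniformly in time and with a dimension-free number of model runs, for nonlinear and nonlocal dynamics.

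Our algorithm corrects a fixed-gain observer by Langevin steps on a recent time window. The potential is in general not convex, and two observations replace convexity.

First, a posterior sample has the same joint law with the data as the true signal, so its residual is pure noise. The curvature of each nonlinearity enters the potential multiplied by an adjoint variable. At a posterior sample this variable is subgaussian of size $\varepsilon$, whatever the dimension.

Second, a dense matrix can concentrate an error of small average size on a few nonlinearities, where no linearization is valid. We give each nonlinearity an $\ell^1$-penalized slack variable that absorbs such errors. Running the relaxed dynamics for a fixed time and then discarding the slack contracts the distance to a posterior sample, from any starting point.

The individual tools have a history. Fixed-gain observers are analyzed in [1, 17]. Langevin dynamics on path space appears in [10], Gaussian-preserving discretizations in [5], and synchronous coupling of Langevin algorithms in [9]. Nickl and Wang [14] convexify a posterior around a sufficiently accurate initial point. Sparse slack variables are classical in robust regression [19], and $\ell^1$ deviations in hidden layers are used in [6]. The identity in law above is known as the Nishimori identity [23].

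Section 2 states the assumptions and Section 3 the algorithm. Section 4 treats the discrete-time filter (Theorem 4.1), and Section 5 the continuous-time filter (Theorem 5.1). Section 6 compares the result with affine updates and discusses its limits.

### 1.1. Notation.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms of a matrix, and $\mathcal W_2$ for the quadratic Wasserstein distance. The functions
$$
\operatorname{clip}_r(s)=\max(-r,\min(s,r)),\qquad \operatorname{soft}_r(s)=s-\operatorname{clip}_r(s)
$$
act on vectors entry by entry. A real random variable $Z$ is *$v$-subgaussian* if $\mathbb Ee^{\theta Z}\le e^{\theta^2v/2}$ for all real $\theta$.

The constants $C,c>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on the numbers $L,\mu$ of Section 2. The symbol $\lesssim_T$ also allows dependence on an algorithmic parameter $T$.

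## 2. Model operators.

We describe $f$ by the way it is evaluated. Fix $L\ge1$.

**Assumption 1.** *The drift has the form*
$$
f(x)=Ax+Bv,\qquad v=\sigma(z),\qquad z=Dx+Ev, \tag{2.1}
$$
*where*

- *$\sigma(z)=(\sigma_1(z_1),\dots,\sigma_N(z_N))$ with $N\le Ld$, $\sigma_i\in C^1(\mathbb R)$, $|\sigma_i'|\le1$ and $\operatorname{Lip}(\sigma_i')\le1$;*
- *$E$ is strictly block lower triangular, with at most $L$ diagonal blocks;*
- *$A,B,D,E,G$ have operator norm at most $L$.*

The system (2.1) is solved block by block, and we denote its inner variable by $z(x)$. All matrices may be dense. The values $\sigma_i(0)$ are unrestricted, so forcing terms are included.

**Assumption 2.** *There are $\mu\in(0,1]$, a matrix $K$ with $\|K\|\le L$, and a norm with $|v|\le|v|_*\le L|v|$, such that*
$$
\big|v+h(\nabla f(x)-KG)v\big|_*\le(1-\mu h)|v|_*\qquad\text{for all }x,v\in\mathbb R^d. \tag{2.2}
$$

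This says that the nudging, or 3DVar, observer with gain $K$ contracts. For linear $f$ it is a quantitative form of detectability. By convexity of the norm, (2.2) for one step size implies it for all smaller ones.

**Example 2.1.** Let $f(x)=-\Lambda x+f_0(x)$ satisfy Assumption 1, with $\Lambda$ symmetric positive semidefinite and $\operatorname{Lip}(f_0)\le L_0$. Let $G$ project onto the eigenspaces of $\Lambda$ with eigenvalue at most $L_0+1$, and put $K=(L_0+1)\mathrm{Id}$. Then $v\cdot(\nabla f-KG)v\le-|v|^2$. Hence (2.2) holds with $\mu=1/2$ for $h$ below a dimension-free bound.

This covers pseudo-spectral Navier–Stokes models with fixed viscosity and mesh width on arbitrarily large periodic boxes, once the quadratic term is truncated. For the truncation, write $ab=((a+b)^2-(a-b)^2)/4$ and continue the square linearly outside a bounded interval. Spectral derivatives and the Leray projection are nonlocal, but their norms are bounded independently of the box. Another instance is $f(x)=-x+B\tanh x$ with any bounded connectivity matrix $B$.

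**Example 2.2.** The regime of [21] has unit model noise and $dY_t=X_t\,dt+\sqrt r\,dV_t$ with $r$ small. Measuring time in units of $\sqrt r$ and dividing $Y$ by $\sqrt r$ gives (1.1) with drift $\sqrt r f$ and $\varepsilon=r^{1/4}$. Assumption 2 holds with $K=\mathrm{Id}$ and $\mu=1/2$ as soon as $\sqrt r\operatorname{Lip}(f)\le1/2$.

## 3. Algorithm.

### 3.1. Background and controls.

Starting from a deterministic $\hat x_0$, we run the observer
$$
\hat x_{k+1}=\hat x_k+h\big(f(\hat x_k)+K(y_k-G\hat x_k)\big). \tag{3.1}
$$
For an analysis at time $t_n$, choose a window length $H$ and put $m=\max(n-\lceil H/h\rceil,0)$. Sequences are from now on indexed by $k=m,\dots,n$ and carry the inner product
$$
\langle u,u'\rangle=h\sum_k u_k\cdot u_k'
$$
with norm $\|\cdot\|$. Gradients, adjoints and standard Gaussian sequences refer to this inner product. In particular, a standard Gaussian sequence has independent $\mathcal N(0,1/h)$ entries.

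We parametrize paths by controls $u$ through
$$
x_{k+1}=x_k+h\big(f(x_k)+KG(\hat x_k-x_k)+u_k\big), \tag{3.2}
$$
and write $x^u$ for the solution with $x_m=\hat x_m$. The model and observation noise needed to explain such a path form the residual
$$
R(u,x)_k=\big(u_k+KG(\hat x_k-x_k),\ y_k-Gx_k\big). \tag{3.3}
$$

### 3.2. The relaxed model.

Let $T\ge2$ and $J>T$ be an integer, and set
$$
\alpha=T^{-1},\qquad\lambda=T^{-2},\qquad\tau=T/J.
$$
Given a control $a$, put $z_k^a=z(x_k^a)$. We continue each nonlinearity linearly beyond distance $\alpha$ from this point:
$$
\hat\sigma_{k,i}(z^a_{k,i}+s)=\sigma_i(z^a_{k,i})+\int_0^s\sigma_i'\big(z^a_{k,i}+\operatorname{clip}_\alpha(s')\big)\,ds'.
$$
We then add a slack variable $e\in\mathbb R^N$:
$$
\hat f_k(x,e)=Ax+Bv,\qquad v=\hat\sigma_k(z)+e,\qquad z=Dx+Ev. \tag{3.4}
$$
Let $x(u,e)$ solve (3.2) from $\hat x_m$ with $f(x_k)$ replaced by $\hat f_k(x_k,e_k)$, and define
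$$
U_a(u,e)=\tfrac12\|R(u,x(u,e))\|^2.
$$

### 3.3. Summary.

**Algorithm 1.** Each ensemble member is generated as follows. All random draws are independent, and $\zeta,\zeta^j$ are standard Gaussian sequences.

1. Set $a=\varepsilon\zeta$.
2. Repeat the following *sweep* $\ell$ times. Draw $\nu$ uniformly from $\{0,\dots,J-1\}$. Starting from $u^0=a$ and $e^0=0$, iterate
$$
\begin{aligned}
u^{j+1}&=u^j-\tau\nabla_uU_a(u^j,e^j)+\varepsilon\sqrt{\tau(2-\tau)}\,\zeta^j,\\
e^{j+1}&=\operatorname{soft}_{\tau\lambda}\big(e^j-\tau\nabla_eU_a(u^j,e^j)\big),
\end{aligned} \tag{3.5}
$$
and replace $a$ by $u^\nu$.
3. Return $x_n^a$.

We denote by $\hat\pi_n$ the law of the output given the data.

One gradient requires one forward and one adjoint pass through the window. Each time step of a pass uses a bounded number of multiplications by the matrices of Section 2 or their transposes, and $O(d)$ scalar operations for the nonlinearities. No covariance matrix is formed and no linear system is solved.

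## 4. Dimension-free approximation I: discrete time.

Write $\iota=\mathbb E|X_0-\hat x_0|^2$.

**Theorem 4.1.** *Consider the model (1.2) under Assumptions 1 and 2. There are $T,C,c>0$, depending only on $L$ and $\mu$, with the following property. For every $\delta\in(0,1]$ one can choose*
$$
J\le C\delta^{-2},\qquad H,\ell\le C\log(2/\delta),
$$
*independently of $d,h,\varepsilon$ and $n$, such that for all $n\ge0$*
$$
\mathbb E\,\mathcal W_2^2(\hat\pi_n,\pi_n^h)\le C\varepsilon^2d\,\big(\delta^2+e^{-c/\varepsilon^2}\big)+Ce^{-ct_n}\iota. \tag{4.1}
$$

The scale $\varepsilon^2d$ is that of the squared tracking error (Lemma 4.5). Taking $\delta=\varepsilon^k$ gives an error $O_k(\varepsilon^{k+1})$ per coordinate after the initial transient, for any $k$. The ensemble size is dimension-free as well.

**Corollary 4.2.** *Let $X^{(1)},\dots,X^{(M)}$ be generated by Algorithm 1. For every $1$-Lipschitz map $\varphi$ from $\mathbb R^d$ into a Euclidean space,*
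$$
\mathbb E\Big|\frac1M\sum_{i=1}^M\varphi(X^{(i)})-\int\varphi\,d\pi_n^h\Big|^2\lesssim\varepsilon^2d\,\big(\delta^2+M^{-1}+e^{-c/\varepsilon^2}\big)+e^{-ct_n}\iota.
$$

For $\varphi(x)=x$, the left side is the excess mean square error of the ensemble mean over the optimal estimator. The rest of this section proves both statements.

### 4.1. Preliminaries.

We take $T\ge8/\mu$ large and fix it only in Section 4.3. It is essential that the constants in $\lesssim$ do not depend on $T$. To emphasize the end of the window we use
$$
w_k=e^{-(t_n-t_k)/T},\qquad\langle u,u'\rangle_w=h\sum_kw_k^2\,u_k\cdot u_k',
$$
with norm $\|\cdot\|_w$. Note that $h\sum_kw_k^2\lesssim T$.

For a diagonal matrix $S$ with entries in $[-1,1]$, put
$$
B_S=B(\mathrm{Id}-SE)^{-1},\qquad F_S=A+B_SSD.
$$
The inverse is a Neumann sum with at most $L$ terms. Thus $B_S$ and $F_S$ have operator norm $O(1)$, and they are $O(1)$-Lipschitz in $S$ for both the operator and the Frobenius norm. We have $\nabla f(x)=F_{S(x)}$ with $S(x)=\operatorname{diag}\sigma'(z(x))$. Subtracting two evaluations of (3.4) gives
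$$
\hat f_k(x,e)-\hat f_k(x',e')=F_S(x-x')+B_S(e-e'),\qquad|z-z'|\lesssim|x-x'|+|e-e'|, \tag{4.2}
$$
where $S$ contains difference quotients of $\hat\sigma_k$. The same holds for (2.1), without the slack.

Call a sequence $S=(S_k)$ *stable* if every $\mathrm{Id}+h(F_{S_k}-KG)$ has norm at most $1-\mu h/2$ with respect to $|\cdot|_*$. For large $T$, Assumption 2 gives stability whenever each $S_k$ is within $\alpha$ of some $S(x)$. The ordered product $\Phi_{l,k}$ of these matrices over the indices $k,\dots,l-1$ then satisfies
$$
\|\Phi_{l,k}\|\le Le^{-\mu(t_l-t_k)/2}. \tag{4.3}
$$
The tangent operator and its adjoint $\mathcal T_S^*\phi=(\psi,p)$ are
$$
\mathcal T_S(u,e)_l=h\sum_{k<l}\Phi_{l,k+1}(u_k+B_{S_k}e_k),\qquad
\psi_k=h\sum_{l>k}\Phi_{l,k+1}^T\phi_l,\qquad p_k=B_{S_k}^T\psi_k. \tag{4.4}
$$
With $\Gamma x=(KGx,Gx)$, the linearized residual is
$$
\mathcal M_S(u,e)=(u,0)-\Gamma\mathcal T_S(u,e).
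$$

**Lemma 4.3.** *Let $S,S'$ be stable.*

1. *With respect to $\|\cdot\|_w$, the operators $\mathcal T_S$ and $\mathcal T_S^*$ have norm $O(1)$, and $\mathcal T_S-\mathcal T_{S'}$ has norm $O(\max_k\|S_k-S_k'\|)$.*
2. *For all $r,\Delta$ we have $|\langle\mathcal M_S^*r,\Delta\rangle_w-\langle r,\mathcal M_S\Delta\rangle_w|\lesssim T^{-1}\|r\|_w\|\Delta\|_w$.*
3. *If $(\psi',p')=\mathcal T_{S'}^*\phi$, then $\|\mathcal T_S^*\phi-(\psi',p')\|_w\lesssim\|(S-S')p'\|_w$.*
4. *Solutions $x,x'$ of (3.2) with controls $u,u'$ satisfy*
$$
\|x-x'\|_w+|x_n-x_n'|\lesssim\|u-u'\|_w+w_m|x_m-x_m'|.
$$
*If $x_m=x_m'$, then also $\max_k|x_k-x_k'|\lesssim\|u-u'\|$.*

**Lemma 4.4.** *Let $S$ be stable and adapted to a filtration $(\mathcal F_k)$. Let $\omega_k\sim\mathcal N(0,\varepsilon^2h^{-1}\mathrm{Id})$ be $\mathcal F_{k+1}$-measurable and independent of $\mathcal F_k$. For a fixed matrix $\Theta$ of norm $O(1)$, every entry of $\mathcal T_S^*\Theta\omega$ is $C\varepsilon^2$-subgaussian.*

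**Lemma 4.5.** *The observer satisfies $\mathbb E|X_k-\hat x_k|^2\lesssim\varepsilon^2d+e^{-2\mu t_k}\iota$.*

These lemmas are proved in Appendix A.

### 4.2. Contraction of a sweep.

This step is deterministic. Fix $a$ and the noises $\zeta^j$, and run (3.5) up to $j=J$. We compare the iterates with a *reference*, meaning any family of controls $Z^j$, paths $\chi^j$ and residuals $\omega^j=(\xi^j,\eta^j)$. Put
$$
z^j=z(\chi^j),\qquad(\psi^j,p^j)=\mathcal T^*_{S(\chi^j)}\Gamma^T\omega^j.
$$
The reference has three defects. The first is defined by requiring that $\chi^j$ solve (3.2), from its own initial value, with control $Z^j+\rho_1^j$, where $\rho^j_{1,n}=0$. The other two are defined by
$$
\omega^j=R(Z^j,\chi^j)+\rho_2^j,\qquad
Z^{j+1}=Z^j-\tau(\xi^j-\psi^j)+\varepsilon\sqrt{\tau(2-\tau)}\,\zeta^j+\tau\rho_3^j. \tag{4.5}
$$
With absolute values taken entry by entry in the first line, let
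$$
\begin{aligned}
q^j&=(|z^j-z^0|-\lambda)_++(|p^j|-\lambda)_+,\\
g_j&=\|\rho_1^j\|_w+\|\rho_2^j\|_w+\|\rho_3^j\|_w+\|q^j\|_w+w_m|\chi_m^j-\hat x_m|.
\end{aligned}
$$
The numbers $g_j$ do not involve $a$.

**Proposition 4.6.** *If $T$ is large and $\tau$ is small, in terms of $L$ and $\mu$ only, then for every $a$*
$$
\frac1J\sum_{j<J}\|u^j-Z^j\|_w^2\lesssim\frac1T\|a-Z^0\|_w^2+T\Big(g_0^2+\frac1J\sum_{j<J}g_j^2\Big). \tag{4.6}
$$

*Proof.* Let $\mathcal D=\|a-Z^0\|_w+g_0$. Lemma 4.3(4) gives $\|z^0-z^a\|_w\lesssim\mathcal D$.

*Step 1: the reference slack.* Put $\bar e^j=\sigma(z^j)-\hat\sigma(z^j)$. Then $\hat f_k(\chi_k^j,\bar e_k^j)=f(\chi_k^j)$, with the same inner variable $z_k^j$. Each component of $\sigma-\hat\sigma$ is $2$-Lipschitz and vanishes within $\alpha$ of the corresponding entry of $z^a$. Define
$$
\Delta^j=(u^j-Z^j,\ e^j-\bar e^0),\qquad\mathcal E_j=T^{-1}(\|\Delta^j\|_w+\mathcal D)+g_j.
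$$
Then $\|\Delta^0\|_w\lesssim\mathcal D$.

Let $\mathcal B$ be the set of entries $(k,i)$ with $|z^0_{k,i}-z^a_{k,i}|>\alpha/2$. It contains the support of $\bar e^0$, and
$$
\lambda\|\mathbf 1_{\mathcal B}\|_w\le\frac{2\lambda}{\alpha}\|z^0-z^a\|_w\lesssim\frac{\mathcal D}{T}. \tag{4.7}
$$
On $\mathcal B$ we have $|\bar e^j-\bar e^0|\le2\lambda+2q^j$, entry by entry. Outside $\mathcal B$ we have $|\bar e^j|\le2(|z^j-z^0|-\alpha/2)_+\le2q^j$, because $\lambda\le\alpha/2$. Hence
$$
\|\bar e^j-\bar e^0\|_w\lesssim\mathcal E_j. \tag{4.8}
$$

*Step 2: the residual.* Let $x^j=x(u^j,e^j)$ have inner variables $\hat z^j$ and slopes $\hat S^j=\operatorname{diag}\hat\sigma'(\hat z^j)$. Write
$$
\mathcal M_j=\mathcal M_{\hat S^j},\qquad r^j=R(u^j,x^j)-\omega^j.
$$
All derivatives and difference quotients of $\hat\sigma$ lie within $\alpha$ of $\sigma'(z^a)$. So $\hat S^j$ is stable, and (4.2) gives a stable sequence $\bar S$ within $2\alpha$ of $\hat S^j$, with propagator $\bar\Phi$, such that
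$$
x^j-\chi^j=\mathcal T_{\bar S}\big(u^j-Z^j-\rho_1^j,\ e^j-\bar e^j\big)+\bar\Phi_{\cdot,m}(\hat x_m-\chi_m^j).
$$
The last term has weighted norm $O(g_j)$ by (4.3). Lemma 4.3(1), (4.2) and (4.8) now yield
$$
\|r^j-\mathcal M_j\Delta^j\|_w\lesssim\mathcal E_j,\qquad\|\hat z^j-z^j\|_w\lesssim\|\Delta^j\|_w+\mathcal E_j. \tag{4.9}
$$
By (3.3) we also have the exact identity $u^j-Z^j=(\mathrm{Id},-K)(r^j+\rho_2^j)$. Therefore, whatever the slack,
$$
\|u^j-Z^j\|_w\lesssim\|r^j\|_w+g_j. \tag{4.10}
$$

*Step 3: the gradient.* We have
$$
\nabla U_a(u^j,e^j)=\mathcal M_j^*(r^j+\omega^j),\qquad\mathcal M^*_{S(\chi^j)}\omega^j=(\xi^j-\psi^j,-p^j).
$$
Entry by entry,
$$
|\hat\sigma'(\hat z^j)-\sigma'(z^j)|\le|\hat z^j-z^j|+(|z^j-z^a|-\alpha)_+\le|\hat z^j-z^j|+|z^0-z^a|+q^j.
$$
The left side is also at most $2$, and $|p^j|\le\lambda+q^j$. Consequently
$$
\|(\hat S^j-S(\chi^j))p^j\|_w\le\lambda\big(\|\hat z^j-z^j\|_w+\|z^0-z^a\|_w\big)+3\|q^j\|_w\lesssim\mathcal E_j.
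$$
Lemma 4.3(3) gives
$$
\big\|\nabla U_a(u^j,e^j)-\mathcal M_j^*r^j-(\xi^j-\psi^j,-p^j)\big\|_w\lesssim\mathcal E_j. \tag{4.11}
$$

*Step 4: thresholding.* Set $s^j=\lambda\operatorname{sign}(\bar e^0)$ on the support of $\bar e^0$, and $s^j=\operatorname{clip}_\lambda(p^j)$ elsewhere. Then
$$
\bar e^0=\operatorname{soft}_{\tau\lambda}(\bar e^0+\tau s^j),\qquad|s^j-p^j|\le2\lambda\mathbf 1_{\mathcal B}+q^j.
$$
Since soft thresholding is $1$-Lipschitz, entry by entry
$$
|e^{j+1}-\bar e^0|\le\big|e^j-\bar e^0-\tau(\nabla_eU_a(u^j,e^j)+s^j)\big|.
$$
In $u^{j+1}-Z^{j+1}$ the noise cancels. Combining (4.5), (4.7) and (4.11), we obtain
$$
\|\Delta^{j+1}\|_w\le\|\Delta^j-\tau\mathcal M_j^*r^j\|_w+C\tau\mathcal E_j. \tag{4.12}
$$

*Step 5: dissipation.* Lemma 4.3(2) and (4.9) give
$$
\langle\mathcal M_j^*r^j,\Delta^j\rangle_w\ge\|r^j\|_w^2-C\|r^j\|_w\mathcal E_j.
$$
As $\mathcal M_j^*$ is bounded, it follows for small $\tau$ that
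$$
\|\Delta^j-\tau\mathcal M_j^*r^j\|_w^2\le\|\Delta^j\|_w^2-\tau\|r^j\|_w^2+C\tau\mathcal E_j^2.
$$
Square (4.12), using $(x+y)^2\le(1+\tau/T)x^2+(1+T/\tau)y^2$, and insert the definition of $\mathcal E_j$:
$$
\|\Delta^{j+1}\|_w^2+\tau\|r^j\|_w^2\le\Big(1+\frac{C\tau}T\Big)\|\Delta^j\|_w^2+C\tau\Big(\frac{\mathcal D^2}T+Tg_j^2\Big).
$$
Because $J\tau=T$, the Gronwall factor is at most $e^C$. Thus
$$
\tau\sum_{j<J}\|r^j\|_w^2\lesssim\mathcal D^2+T\tau\sum_{j<J}g_j^2.
$$
Division by $T$ and (4.10) prove (4.6). ∎

### 4.3. Coupling with the posterior.

Condition on $X_m$ and $y=(y_0,\dots,y_n)$. Let $\chi[u]$ solve (3.2) from $X_m$, and put $U(u)=\frac12\|R(u,\chi[u])\|^2$. The true path has control $u_k=\xi_k-KG(\hat x_k-X_k)$. The map $\xi\mapsto u$ is triangular with unit Jacobian, so by Bayes' formula this control has conditional density proportional to $e^{-U/\varepsilon^2}$.

The gradient of $U$ is locally Lipschitz and grows at most linearly. Hence there is a stationary, reversible solution $(Z(s))_{s\in\mathbb R}$ of
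$$
dZ=-\nabla U(Z)\,ds+\sqrt2\,\varepsilon\,d\beta \tag{4.13}
$$
with this conditional law. The standard Brownian motion $\beta$ is independent of $(X_m,y)$. Define
$$
\chi(s)=\chi[Z(s)],\qquad\omega(s)=(\xi(s),\eta(s))=R(Z(s),\chi(s)),
$$
and define $z(s),\psi(s),p(s)$ from these as in Section 4.2. Stationarity gives, on the window,
$$
(y,\chi(s),\omega(s))\overset{\text{law}}=(y,X,\omega)\qquad\text{for every }s. \tag{4.14}
$$
By Lemma 4.4, every entry of $\psi(s)$ and $p(s)$ is therefore $C\varepsilon^2$-subgaussian. Moreover,
$$
\nabla U(Z(s))=\xi(s)-\psi(s)=Z(s)+b(s),\qquad b(s):=KG(\hat x-\chi(s))-\psi(s).
$$

**Lemma 4.7.** *For $s\ge0$, every entry of $\chi(s)-\chi(0)$ and of $z(s)-z(0)$ is $C\varepsilon^2s$-subgaussian. With $\vartheta^2=\varepsilon^2d+\mathbb E\|X-\hat x\|_w^2$,*
$$
\mathbb E\|b(0)\|_w^2\lesssim_T\vartheta^2,\qquad\mathbb E\|b(s)-b(0)\|_w^2\lesssim_Ts\,\vartheta^2\quad(0\le s\le1).
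$$
*This remains true if $\hat x$ is any square integrable function of the data.*

The proof is in Appendix A.4.

*Proof of Theorem 4.1.* Fix $T$ so large that the first term on the right of (4.6), including its constant, is at most $\frac12\|a-Z^0\|_w^2$. From now on $T$ depends only on $L$ and $\mu$.

Let $\tau\le1/2$ and $\theta=-\log(1-\tau)\le2\tau$. As reference take $(Z^j,\chi^j,\omega^j)=(Z,\chi,\omega)(j\theta)$, and realize the noise of the algorithm by
$$
\sqrt{\tau(2-\tau)}\,\zeta^j=\sqrt2\int_{j\theta}^{(j+1)\theta}e^{s-(j+1)\theta}\,d\beta(s).
$$
Then $\rho_1^j=\rho_2^j=0$, and variation of constants in (4.13) gives
$$
\tau\rho_3^j=-\int_{j\theta}^{(j+1)\theta}e^{s-(j+1)\theta}\big(b(s)-b(j\theta)\big)\,ds.
$$
So $\mathbb E\|\rho_3^j\|_w^2\lesssim\tau\vartheta^2$ by Lemma 4.7. Since $j\theta\le2T$, the entries of $z^j-z^0$ and $p^j$ are $C\varepsilon^2$-subgaussian. As $\lambda$ is now a constant and $N\le Ld$, this gives $\mathbb E\|q^j\|_w^2\lesssim\varepsilon^2d\,e^{-c/\varepsilon^2}$. Altogether,
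$$
\mathbb Eg_j^2\lesssim\mathcal G^2:=\tau\vartheta^2+\varepsilon^2d\,e^{-c/\varepsilon^2}+w_m^2\,\mathbb E|X_m-\hat x_m|^2.
$$
Proposition 4.6 holds pathwise. For any random input $a$ independent of $\nu$, it yields
$$
\mathbb E\|u^\nu-Z(\nu\theta)\|_w^2\le\tfrac12\mathbb E\|a-Z(0)\|_w^2+C\mathcal G^2. \tag{4.15}
$$

For the next sweep, shift the time origin to $\nu\theta$. The durations are independent of $(X_m,y,Z,\beta)$, so the shifted reference has the same law and (4.15) applies again. The steps actually executed use disjoint increments of $\beta$.

We realize the initial control as $\varepsilon\zeta=\sqrt2\,\varepsilon\int_{-\infty}^0e^s\,d\beta(s)$. It has the required law and is independent of the data and of the later increments. Also
$$
Z(0)-\varepsilon\zeta=-\int_{-\infty}^0e^sb(s)\,ds,
$$
so $\mathbb E\|Z(0)-\varepsilon\zeta\|_w^2\lesssim\vartheta^2$.

Let $s_*$ be the total duration of the $\ell$ sweeps, and let $a$ be the final control. Given $y$, the variables $x_n^a$ and $\chi_n(s_*)$ have laws $\hat\pi_n$ and $\pi_n^h$. Iterating (4.15) and using Lemma 4.3(4),
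$$
\mathbb E\,\mathcal W_2^2(\hat\pi_n,\pi_n^h)\le\mathbb E|x_n^a-\chi_n(s_*)|^2\lesssim2^{-\ell}\vartheta^2+\mathcal G^2. \tag{4.16}
$$
Either $m=0$ or $t_n-t_m\ge H$. In both cases Lemma 4.5 gives
$$
\vartheta^2\lesssim\varepsilon^2d+e^{-2t_n/T}\iota,\qquad w_m^2\,\mathbb E|X_m-\hat x_m|^2\lesssim e^{-2H/T}\varepsilon^2d+e^{-2t_n/T}\iota.
$$
Choose $J=\lceil C\delta^{-2}\rceil$ with $C$ large, $H=T\log(2/\delta)$ and $\ell=\lceil2\log_2(2/\delta)\rceil$. Then (4.16) implies (4.1). ∎

*Proof of Corollary 4.2.* Given $y$, the members are independent with law $\hat\pi_n$. The squared bias of their average is at most $\mathcal W_2^2(\hat\pi_n,\pi_n^h)$. Its variance is at most
$$
\frac1M\int|x-\hat x_n|^2\,d\hat\pi_n\le\frac2M\Big(\mathcal W_2^2(\hat\pi_n,\pi_n^h)+\int|x-\hat x_n|^2\,d\pi_n^h\Big).
$$
Take expectations and apply Theorem 4.1 and Lemma 4.5. ∎

## 5. Dimension-free approximation II: continuous time.

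Now let the data come from (1.1), and run Algorithm 1 with $y_k=(Y_{t_{k+1}}-Y_{t_k})/h$. We compare its output with the filter conditioned on the whole observation path.

**Theorem 5.1.** *Let Assumptions 1 and 2 hold, and choose the parameters as in Theorem 4.1. For $t=t_{n+1}$ and $\bar f^2=\sup_{s\le t}\mathbb E|f(X_s)|^2$,*
$$
\mathbb E\,\mathcal W_2^2(\hat\pi_n,\pi_t)\lesssim\varepsilon^2d\,\big(\delta^2+h+e^{-c/\varepsilon^2}\big)+h^2\bar f^2+e^{-ct}\iota. \tag{5.1}
$$

Suppose that the drift has bounded mean square per coordinate, $\sup_s\mathbb E|f(X_s)|^2\le Ld$. Then any admissible $h\le\min(\delta^2,\delta\varepsilon)$ recovers the bound (4.1). One member at one analysis time costs
$$
O\big(h^{-1}\delta^{-2}\log^2(2/\delta)\big)
$$
evaluations of the relaxed drift and its adjoint, independently of $d$ and $t$.

### 5.1. A finer reference model.

We first generate the data by (1.2) with step $h'=2^{-r}h$, keeping the step $h$ in the algorithm. Primes denote objects on the fine grid. Cell $k$ consists of the fine indices $i$ with $t_k\le ih'<t_{k+1}$, and $\mathcal P$ denotes averaging over cells. This map is bounded between the weighted spaces and takes standard Gaussian sequences to standard Gaussian sequences.

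Let $y'$ be the fine data before time $t$. Let $X_k$ be the fine state at time $t_k$, and put
$$
y=\mathcal Py',\qquad\omega=\mathcal P\omega',\qquad\kappa^2=h\varepsilon^2d+h^2\max_{ih'\le t}\mathbb E|f(X_i')|^2.
$$
For $i$ in cell $k$ or at its right endpoint,
$$
\mathbb E|X_i'-X_k|^2\lesssim\kappa^2. \tag{5.2}
$$
Thus $(X,y,\omega)$ satisfies (1.2), up to errors of $L^2$ norm $O(\kappa)$ added to $\xi_k$ and $\eta_k$.

On the cells $m,\dots,n$, let $\psi'$ be the first component of the fine adjoint $\mathcal T'^*_{S(X')}\Gamma^T\omega'$. Let $\psi$ be that of the coarse adjoint $\mathcal T^*_{S(X)}\Gamma^T\omega$.

**Lemma 5.2.** *For $i$ in cell $k$,*
$$
\mathbb E|X_i'-\hat x_k|^2\lesssim\varepsilon^2d+\kappa^2+e^{-2\mu t_k}\iota,\qquad\mathbb E|\psi_i'-\psi_k|^2\lesssim\kappa^2.
$$

The proof is in Appendix A.5.

### 5.2. The continuous time limit.

*Proof of Theorem 5.1.* Assumption 2 holds for the step $h'$. Construct the process (4.13) for the fine model on the cells $m,\dots,n$, with $\hat x$ extended as a step function. Lemma 4.7 applies to it, and Lemma 5.2 gives
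$$
\vartheta'^2\lesssim\varepsilon^2d+\kappa^2+e^{-2t_n/T}\iota.
$$
As reference for the coarse algorithm take
$$
Z^j=\mathcal PZ'(j\theta),\qquad\omega^j=\mathcal P\omega'(j\theta),
$$
and let $\chi^j$ be $\chi'(j\theta)$ evaluated at the coarse times. Realize the noises of the algorithm, including the initial one, as cell averages of the fine noises.

By (4.14) for the fine model, we may compute the moments of $\rho_1^j$, $\rho_2^j$ and the adjoints under the law of the true signal. Averaging the fine recursion over a cell and using (5.2) gives
$$
\mathbb E\|\rho_1^j\|_w^2+\mathbb E\|\rho_2^j\|_w^2\lesssim\kappa^2.
$$
Averaging the second equation of (4.5) gives
$$
\rho_3^j=\mathcal P\rho_3'^j+\mathcal P\psi'(j\theta)-\psi^j.
$$
Hence $\mathbb E\|\rho_3^j\|_w^2\lesssim\tau\vartheta'^2+\kappa^2$ by Lemma 5.2.

The bound on $q^j$ is unchanged. Indeed, Lemma 4.7 on the fine grid controls $z^j-z^0$. Lemma 4.4 controls $p^j$, since the averaged noise of cell $k$ is $\mathcal N(0,\varepsilon^2h^{-1}\mathrm{Id})$ and independent of the past at time $t_k$.

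The argument leading to (4.16) therefore applies, with $\kappa^2$ added to $\mathcal G^2$. By (5.2), replacing $X_n$ by $X_{n+1}$ costs another $O(\kappa^2)$. We obtain
$$
\mathbb E\,\mathcal W_2^2\big(\hat\pi_n,\operatorname{Law}(X_{n+1}\mid y')\big)\lesssim\varepsilon^2d\,(\delta^2+e^{-c/\varepsilon^2})+\kappa^2+e^{-ct}\iota, \tag{5.3}
$$
uniformly in $h'$.

Now let $h'\to0$ with all other parameters fixed. Strong convergence of the Euler scheme gives $\kappa^2\to h\varepsilon^2d+h^2\bar f^2$. Write $\underline s=h'\lfloor s/h'\rfloor$. By Girsanov's theorem, the relative entropy of (1.1) on $[0,t]$ with respect to the continuously interpolated fine scheme is
$$
\frac1{2\varepsilon^2}\,\mathbb E\int_0^t\big(|f(X_s)-f(X_{\underline s})|^2+|G(X_s-X_{\underline s})|^2\big)\,ds\longrightarrow0.
$$
So the total variation distance between the two joint laws of terminal state and fine data tends to zero. The expected distance between the conditional laws is at most twice as large.

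Let $\mathcal W_{2,\varrho}$ be the Wasserstein distance for the metric $\min(|x-x'|,\varrho)$. It is bounded and metrizes weak convergence, and its square is Lipschitz with respect to total variation. The kernel $\hat\pi_n$ does not depend on $h'$. Thus (5.3) holds for the diffusion with $\mathcal W_{2,\varrho}$ in place of $\mathcal W_2$, up to an error tending to zero. Along the dyadic grids, $\operatorname{Law}(X_t\mid y')\to\pi_t$ weakly almost surely, by martingale convergence. This proves (5.1) for $\mathcal W_{2,\varrho}$. Finally $\mathcal W_{2,\varrho}\uparrow\mathcal W_2$ as $\varrho\to\infty$, and monotone convergence completes the proof. ∎

## 6. Discussion.

The analysis mean of a discrete-time ESRF is affine in the newest observation. This remains so with perturbed observations, and with any localization or inflation chosen before that observation arrives. The following elementary example shows that such updates cannot reach the accuracy of Theorem 4.1.

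**Proposition 6.1.** *Let $h=1$, $G=K=\mathrm{Id}$, $f(x)_i=(1-\cos x_i)/2$ and $X_0=\hat x_0=0$. Assumptions 1 and 2 hold uniformly in $d$, and $\iota=0$. Let $\bar x$ be affine in $y_2$, with coefficients depending on $y_0,y_1$ and independent randomness. For small $\varepsilon$ and all $d$,*
$$
\mathbb E\big|\bar x-\mathbb E[X_2\mid y_0,y_1,y_2]\big|^2\ge c\,\varepsilon^4d.
$$

*Proof.* The assumptions hold with $\mu=1/2$, since $\|\nabla f\|\le1/2$. Condition on $y_0,y_1$ and the independent randomness. The coordinates are then independent, and we consider one of them. It satisfies $X_1\sim\mathcal N(y_1/2,\varepsilon^2/2)$.

Let $\tilde y$ be $y_2$ minus its conditional mean, with second and third moments $m_2,m_3$. The event $|y_1|\le\varepsilon$ has a fixed positive probability. On it, Taylor expansion gives
$$
m_2=\tfrac52\varepsilon^2+O(\varepsilon^3),\qquad m_3=\tfrac38\varepsilon^4+O(\varepsilon^5).
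$$
The polynomial $\phi=\tilde y^2-(m_3/m_2)\tilde y-m_2$ has $L^2$ norm $O(\varepsilon^2)$ and is orthogonal to all affine functions of the vector $y_2$. Gaussian integration by parts gives
$$
\mathbb E[X_2\phi]=-\mathbb E[\eta_2\phi]=\varepsilon^2m_3/m_2\ge c\varepsilon^4.
$$
By Cauchy–Schwarz, this coordinate of the posterior mean has $L^2$ distance at least $c\varepsilon^2$ from every affine function. Square, take expectations and sum over the coordinates. ∎

Our results have the following limits. They are informative only below a noise threshold, although this threshold does not depend on $d$. At fixed $\varepsilon$ the bound does not go below the exponentially small term. The error is averaged over coordinates and over data generated by the model. Unlike an ESRF, the algorithm needs an adjoint and access to the inner variables of (2.1). The constants are not optimized, and we make no claim about practical tuning.

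## 7. Conclusion and Outlook.

For the model operators of Section 2 and small noise, a contracting fixed-gain observer is enough to approximate the whole filtering distribution to every order in the noise. The ensemble size and the number of model evaluations are independent of the dimension and of the time horizon, and no decay of spatial correlations is used.

Three questions remain open here. The first is whether the term $e^{-c/\varepsilon^2}$ can be removed. It comes from the rare entries at which an adjoint variable or a fluctuation exceeds $\lambda$. The second concerns nonlinear observations in continuous time, where some adjoint variables become white noise. The third is whether a comparable result holds for drifts that are merely Lipschitz.

## Appendix A. Proof of the Lemmas.

### A.1. Proof of Lemma 4.3.

(1) After conjugation by the weights, the kernels in (4.4) are bounded by $Ce^{-(\mu/2-1/T)|t_l-t_k|}$. Young's inequality gives the two norm bounds. The third bound follows from
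$$
(\mathcal T_S-\mathcal T_{S'})(u,e)=\mathcal T_S\big((F_S-F_{S'})\mathcal T_{S'}(u,e)+(B_S-B_{S'})e,\ 0\big).
$$

(2) Only the term $\Gamma\mathcal T_S$ contributes. For $l>k$ we have $|w_l^2-w_k^2|=2w_lw_k\sinh((t_l-t_k)/T)$. For $s\ge0$ and $T\ge8/\mu$,
$$
\sinh(s/T)\,e^{-\mu s/2}\le T^{-1}s\,e^{-3\mu s/8}.
$$
Apply Young's inequality again.

(3) At each time index,
$$
\begin{aligned}
B_S^T\psi'-p'&=(\mathrm{Id}-E^TS)^{-1}E^T(S-S')p',\\
(F_S-F_{S'})^T\psi'&=D^T\big((S-S')p'+S(B_S^T\psi'-p')\big).
\end{aligned}
$$
Both are $O(|(S-S')p'|)$. The adjoint $(\psi,p)=\mathcal T_S^*\phi$ solves
$$
\psi_{k-1}=(\mathrm{Id}+h(F_{S_k}-KG))^T\psi_k+h\phi_k,\qquad\psi_n=0.
$$
Hence $\psi-\psi'$ is the first component of $\mathcal T_S^*(F_S-F_{S'})^T\psi'$, and (1) bounds it. Finally, $p-p'=B_S^T(\psi-\psi')+(B_S^T\psi'-p')$.

(4) Integrating (2.2) along segments and iterating gives
$$
|x_l-x_l'|\lesssim e^{-\mu(t_l-t_m)}|x_m-x_m'|+h\sum_{k<l}e^{-\mu(t_l-t_k)}|u_k-u_k'|.
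$$
The claims follow from the Young and Cauchy–Schwarz inequalities. ∎

### A.2. Proof of Lemma 4.4.

By (4.4), an entry at time $k$ has the form $h\sum_{l>k}c_l\cdot\omega_l$. Here $c_l$ is $\mathcal F_l$-measurable, and $|c_l|\lesssim e^{-\mu(t_l-t_k)/2}$. The summands are conditionally centered Gaussian. Their conditional variances $\varepsilon^2h|c_l|^2$ have deterministic bounds with sum $O(\varepsilon^2)$. Successive conditioning bounds the exponential moment. ∎

### A.3. Proof of Lemma 4.5.

Let $o_0=0$ and $o_{k+1}=(1-h)o_k+h(\xi_k-K\eta_k)$. Since $\|K\|_F^2\le L^2d$, we have $\mathbb E|o_k|^2\lesssim\varepsilon^2d$. Let $Q_k$ be the average of $\nabla f-KG$ over the segment from $\hat x_k$ to $X_k$. Then $v_k=X_k-\hat x_k-o_k$ satisfies
$$
v_{k+1}=(\mathrm{Id}+hQ_k)v_k+h(Q_k+\mathrm{Id})o_k. \tag{A.1}
$$
By (2.2), $|v_{k+1}|_*\le(1-\mu h)|v_k|_*+Ch|o_k|$. Iterate this inequality in $L^2$. ∎

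### A.4. Proof of Lemma 4.7.

We use the forward–backward martingale decomposition of Lyons and Zheng [13]. Condition on $(X_m,y)$, and let $\phi$ be smooth with $\|\nabla\phi\|\le C$. Apply Itô's formula to $Z$ on $[0,s]$ and to its time reversal, which has the same law. The drift integrals agree, so
$$
2\big(\phi(Z(s))-\phi(Z(0))\big)=M_s-\tilde M_s.
$$
Here $M$ and $\tilde M$ are continuous martingales, each in its own filtration, with quadratic variation $O(\varepsilon^2s)$. Cauchy–Schwarz for their exponentials shows that the increment is $C\varepsilon^2s$-subgaussian. Mollification extends this to Lipschitz $\phi$. By Lemma 4.3(4), it applies to all entries of $\chi[u]$ and $z(\chi[u])$.

The bound on $b(0)$ follows from (4.14) and Lemma 4.4. For the increment of $b$, the term $KG(\chi(s)-\chi(0))$ has just been controlled, and it remains to treat $\psi$.

Let $\Psi$ be the first component of $\mathcal T^*_{S(\chi(0))}\Gamma^T$. Then
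$$
\psi(s)-\psi(0)=\big[\psi(s)-\Psi\omega(s)\big]-\Psi\Gamma(\chi(s)-\chi(0))+\Psi(Z(s)-Z(0),0).
$$
By Lemma 4.3(3), the bracket is bounded by a constant times the weighted norm of the entrywise product $(z(s)-z(0))\,p(s)$. Each entry of this product has second moment $O(\varepsilon^4s)$, by Cauchy–Schwarz and the subgaussian bounds. The second term is controlled by Lemma 4.3(1). Both therefore have mean square $\lesssim_Ts\,\varepsilon^2d$.

For the third term, variation of constants gives
$$
Z(s)-Z(0)=-(1-e^{-s})\big(\xi(0)-KG(\hat x-\chi(0))\big)-\int_0^se^{s'-s}b(s')\,ds'+\varepsilon\sqrt{1-e^{-2s}}\,\zeta,
$$
where $\zeta$ is standard Gaussian and independent of $\Psi$. The entries of $\Psi(\xi(0),0)$ have second moment $O(\varepsilon^2)$, by (4.14) and Lemma 4.4. Those of $\Psi(\zeta,0)$ have second moment $O(1)$, by (4.3) and (4.4). The remaining two terms contribute $\lesssim_Ts^2\vartheta^2$, because $\Psi$ is bounded. Summing gives the claim.

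Neither this argument nor the construction of (4.13) used the recursion (3.1). ∎

### A.5. Proof of Lemma 5.2.

By (5.2), equation (A.1) acquires an additional term of $L^2$ norm $O(h\kappa)$. The argument of Appendix A.3 then gives the first bound.

Both adjoints are sums over the fine noises $\omega'_{i'}$, with coefficients measurable before the respective noise is drawn:
$$
\psi_i'=h'\sum_{i'>i}\Phi'^T_{i',i+1}\Gamma^T\omega_{i'}',\qquad
\psi_k=h'\sum_{l>k}\ \sum_{i'\in\text{cell }l}\Phi^T_{l,k+1}\Gamma^T\omega_{i'}'.
$$
Orthogonality of martingale increments gives
$$
\mathbb E|\psi_i'-\psi_k|^2\lesssim\varepsilon^2\Big(hd+h'\sum_{l>k}\ \sum_{i'\in\text{cell }l}\mathbb E\|\Phi'_{i',i+1}-\Phi_{l,k+1}\|_F^2\Big). \tag{A.2}
$$
Since $S(x)$ is diagonal,
$$
\|\nabla f(x)-\nabla f(x')\|_F\lesssim\|S(x)-S(x')\|_F\lesssim|x-x'|.
$$
The fine propagator across a full cell $j$ therefore differs from $\mathrm{Id}+h(\nabla f(X_j)-KG)$, in Frobenius norm, by at most
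$$
C\Big(h^2\sqrt d+h'\sum_{i''\in\text{cell }j}|X'_{i''}-X_j|\Big).
$$
The propagators across the two incomplete cells differ from the identity by $O(h\sqrt d)$ in the same norm. Telescoping the products and using (4.3) and (5.2), we find
$$
\big(\mathbb E\|\Phi'_{i',i+1}-\Phi_{l,k+1}\|_F^2\big)^{1/2}\lesssim(1+t_l-t_k)\,e^{-\mu(t_l-t_k)/2}\,(h\sqrt d+\kappa).
$$
The right side of (A.2) is thus $O(\varepsilon^2(hd+\kappa^2))=O(\kappa^2)$. ∎
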